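\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[Unbounded Fourier multipliers]
{Which Banach function spaces admit unbounded Fourier multipliers?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 46E30, 43A46}

\begin{document}

\begin{abstract}
Karlovich and Shargorodsky proved that
$\|a\|_{L^\infty}\le\|a\|_{\M_X}$ for all Fourier multipliers $a$ on a Banach
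function space $X$ over $\R^n$ with the weak doubling property. We give a
necessary and sufficient condition for this inequality on an arbitrary Banach
function space. The inequality holds as soon as all multipliers are bounded
functions, and it is equivalent to the completeness of $\M_X$. If it fails,
then $X$ has a drift; in particular, the norms of the characteristic functions
of unit balls decay exponentially along some ray and grow exponentially along
the opposite one. This contains the weak doubling theorem and answers the
question of Karlovich and Shargorodsky on non-reflexive reflection-invariant
spaces. If $\M_X$ contains a nonzero function from some $L^q$, $q<\infty$, then
the inequality is equivalent to the absence of a drift, and also to its validity
for averages over unit balls. Neither equivalence is true for all spaces: in
particular, there is a weighted $L^2$ space on the line that has unbounded
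multipliers but no nontrivial bounded positive convolution operator.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D=C_0^\infty(\R^n)$ and $S=S(\R^n)$ for the spaces of test functions
and of Schwartz functions, $\D'$ and $S'$ for their duals, and
$(Fu)(\xi)=\widehat u(\xi)=\int u(x)e^{-ix\xi}\,dx$ for the Fourier transform.
Further, $B(x,r)$ is the open ball with centre $x$ and radius $r$,
$(\tau_yu)(x):=u(x-y)$, and $L_c^\infty$ is the set of bounded measurable
functions with compact support.

By a \emph{Banach function space} $X=X(\R^n)$ we mean the space of measurable
functions $f$ with $\|f\|_X:=\rho(|f|)<\infty$, where the functional $\rho$,
defined on nonnegative measurable functions and taking values in $[0,\infty]$,
has the following properties:
\begin{enumerate}
\item[(A1)] $\rho$ is positively homogeneous and subadditive, and $\rho(f)=0$
if and only if $f=0$ a.e.;
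\item[(A2)] $0\le g\le f$ a.e. implies $\rho(g)\le\rho(f)$;
\item[(A3)] $0\le f_j\uparrow f$ a.e. implies $\rho(f_j)\uparrow\rho(f)$;
\item[(A4)] $\rho(\chi_E)<\infty$ for every bounded measurable set $E$;
\item[(A5)] $\int_Ef\le C_E\,\rho(f)$ for every bounded measurable set $E$.
\end{enumerate}
In \cite{BS88}, the last two axioms are imposed on all sets of finite measure.
Our class is wider, and it is the one needed to accommodate the exponential
weights studied in \cite{KS19} (see Section~\ref{sec:remarks}). The associate
space $X'$ has the norm $\|g\|_{X'}:=\sup\{\int|fg|:\|f\|_X\le1\}$. For a weight
$w$, we put $\|f\|_{X(\R^n,w)}:=\|fw\|_X$.

The space $\M_X$ of Fourier multipliers on $X$ consists of all $a\in S'$ for
which
\[
\|a\|_{\M_X}:=\sup\big\{\|F^{-1}aFu\|_X:\ u\in S\cap X,\ \|u\|_X\le1\big\}
\]
is finite. This paper is concerned with the inequality
\begin{equation}\label{eq:main}
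\|a\|_{L^\infty}\le\|a\|_{\M_X}\quad\mbox{for all}\quad a\in\M_X,
\end{equation}
which is understood to include the assertion $\M_X\subset L^\infty$.

For Lebesgue spaces on the line with Muckenhoupt weights, such an estimate, with
some constant and for bounded $a$, was published by Berkson and Gillespie
\cite[Theorem~2.3]{BG98}, who credit it to Bourgain. The most general results
known to us are due to Karlovich and Shargorodsky. They say that $X$ has the
\emph{weak doubling property} if there are $\tau>1$, $y_j\in\R^n$ and
$R_j\to\infty$ such that
\begin{equation}\label{eq:wd}
\sup_j\frac{\|\chi_{B(y_j,\tau R_j)}\|_X}{\|\chi_{B(y_j,R_j)}\|_X}<\infty.
\end{equation}

\begin{theorem}[{\cite[Theorems~1.3 and~7.11(b)]{KS19}}]\label{th:KS}
Inequality \eqref{eq:main} holds if $X$ has the weak doubling property. It also
holds if $X$ is reflexive and its norm is invariant under the reflection
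$x\mapsto-x$.
\end{theorem}

The two statements are proved in \cite{KS19} by different methods, and
Question~7.12 there asks whether the second one needs reflexivity. Neither
hypothesis is necessary, but some hypothesis is required: $L^p(\R,e^x)$ has
unbounded multipliers \cite[Section~5]{KS19}. A weak-type analogue of the first
statement is given in \cite{KS22}. Another line of work is due to Petkova
\cite{P07,P13}, who constructed symbols of multipliers on spaces where all
translations are bounded. For $L^p(\R,w)$ with $1\le p<\infty$ and $w$
continuous, her Theorem~1 in \cite{P13} bounds the symbol in a strip determined
by the spectral radii of $\tau_1$ and $\tau_{-1}$. The strip contains the real
line precisely when both radii are at least one.

We characterize the spaces satisfying \eqref{eq:main} without any assumption on
translations, reflexivity or separability. Two quantities are involved.

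\begin{definition}
For a ball $B\subset\R^n$, let $\beta_X(B)$ be the infimum of the sums
$\sum_j\|u_j\|_X\|v_j\|_{X'}$ over all finite families $u_j\in\D$,
$v_j\in L_c^\infty$ such that
\[
\sum_j\int_{\R^n}u_j(x-y)v_j(x)\,dx=1\quad\mbox{for all}\quad y\in B.
\]
\end{definition}

\begin{definition}
Put $(Uf)(x):=\max_{|t|\le1}|f(x-t)|$ and
\[
\Delta_X(y):=\sup_{f\in\D\setminus\{0\}}\frac{\|\tau_yf\|_X}{\|Uf\|_X}
\in(0,\infty],\quad y\in\R^n.
\]
We say that $X$ has a \emph{drift} if $\inf_{y\in\R^n}\Delta_X(y)=0$.
\end{definition}

\begin{theorem}[Main result]\label{th:main}
For every Banach function space $X$ over $\R^n$, $n\ge1$, the following
statements are equivalent:
\begin{enumerate}
\item[(a)] inequality \eqref{eq:main} holds;
\item[(b)] $\M_X\subset L^\infty$;
\item[(c)] the normed space $\M_X$ is complete;
\item[(d)] $\beta_X(B)\le1$ for every ball $B$;
\item[(e)] $\liminf_{N\to\infty}\beta_X(B(Ny,1))^{1/N}\le1$ for every
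$y\in\R^n$.
\end{enumerate}
They are true whenever $X$ has no drift. More precisely, if they are false, then
there is $y\ne0$ such that, for all $N\in\N$, $x\in\R^n$ and $r>0$,
\begin{equation}\label{eq:drift}
\Delta_X(Ny)\le2^{-N},\qquad
\|\chi_{B(x+Ny,r)}\|_X\le2^{-N}\|\chi_{B(x,r+1/2)}\|_X.
\end{equation}
\end{theorem}

The second estimate in \eqref{eq:drift} gives sufficient conditions that are
easy to check. Let
\[
W(x):=\|\chi_{B(x,1)}\|_X,\quad x\in\R^n.
\]

\begin{corollary}\label{co:sufficient}
Each of the following conditions implies \eqref{eq:main}:
\begin{enumerate}
\item[(i)] there is no $y\in\R^n$ such that, as $t\to+\infty$, the function
$W(ty)$ decays at least exponentially and $W(-ty)$ grows at least exponentially;
\item[(ii)] $W(-x)\le CW(x)$ for some constant $C$ and all $x\in\R^n$;
\item[(iii)] $X$ has the weak doubling property.
\end{enumerate}
\end{corollary}

Thus both parts of Theorem~\ref{th:KS} come from one source, and (ii) answers
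\cite[Question~7.12]{KS19} affirmatively. Condition (i) holds, for instance, if
$\inf W>0$, however fast or irregularly $W$ grows.

The absence of a drift is also necessary under a mild hypothesis. The hypothesis
is satisfied if convolution with $\chi_B$ is bounded on $X$ for a single ball
$B$, since $\widehat{\chi_B}\in L^2$.

\begin{theorem}\label{th:geometric}
Suppose $\M_X$ contains a nonzero function from $L^q(\R^n)$ for some
$q\in[1,\infty)$. Then statements {\rm(a)--(e)} are equivalent to each of the
following:
\begin{enumerate}
\item[(f)] $\|\widehat\mu\|_{\M_X}\ge1$ for every probability measure $\mu$;
\item[(g)] $\||B|^{-1}\widehat{\chi_B}\|_{\M_X}\ge1$ for every ball $B$ of
radius one;
\item[(h)] $X$ has no drift.
\end{enumerate}
In {\rm(f)} and {\rm(g)}, the norm is allowed to be infinite.
\end{theorem}

Conditions (f)--(h) are more explicit than (d), and one would like them to
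characterize \eqref{eq:main} on all spaces. We show that they do not, even among
weighted $L^2$ spaces.

\begin{theorem}\label{th:examples}
There are weights $w_1,w_2$ on $\R$, locally bounded together with their
reciprocals, with the following properties.
\begin{enumerate}
\item[(i)] The space $L^2(\R,w_1)$ has a drift, but all its Fourier multipliers
are constant.
\item[(ii)] The space $L^2(\R,w_2)$ has unbounded Fourier multipliers, and a
nonzero continuous multiplier vanishing at infinity. However, if convolution with
a locally finite positive measure $\mu$ is bounded on it, then $\mu$ is a
multiple of the Dirac measure $\delta_0$.
\end{enumerate}
\end{theorem}

By (ii), the equivalence of (a) with (f) and (g) is lost when $L^q$ in
Theorem~\ref{th:geometric} is replaced by the space of continuous functions
vanishing at infinity.

Several ingredients have known origins. Truncation of kernels and passage to
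powers of a multiplier both appear in \cite[Subsections~4.2 and~6.3]{KS19}. Our
main new step is to alternate these two operations, so that the kernel becomes
concentrated near the points of a ray. The duality formula for $\beta_X$ is a
local form of Fig\`a-Talamanca's theorem \cite{F65}. Conditions (d) and (f) are
analogous to the amenability criteria of Leptin and Herz \cite{L68,H73} and of
Kesten \cite{K59}. The weight $w_2$ rests on Piatetski-Shapiro's discovery
\cite{PS54} that a set may support a nonzero distribution whose Fourier transform
vanishes at infinity without supporting such a measure.

Section~\ref{sec:aux} collects auxiliary facts on convolution kernels.
Section~\ref{sec:ray} contains the concentration argument. In
Section~\ref{sec:proof}, we prove Theorems~\ref{th:main} and~\ref{th:geometric}
and Corollary~\ref{co:sufficient}, and we derive explicit criteria for weighted
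spaces. Theorem~\ref{th:examples} is proved in Section~\ref{sec:optimality}.
Section~\ref{sec:remarks} comments on the definitions.

\section{Auxiliary results}\label{sec:aux}

\subsection{The multiplier norm of a kernel}
We need two standard properties of $X$. The first is Fatou's lemma: if $f_j\to f$
a.e., then $\|f\|_X\le\liminf\|f_j\|_X$. It follows from (A2) and (A3). The
second is the formula
\begin{equation}\label{eq:norming}
\|f\|_X=\sup\left\{\left|\int fv\right|:\ v\in L_c^\infty,\
\|v\|_{X'}\le1\right\},\quad f\in L^1_{\rm loc},
\end{equation}
in which both sides may be infinite. It follows from the Lorentz--Luxemburg
theorem \cite[Chap.~1, Theorem~2.7]{BS88}, applied to the restrictions of $X$ to
balls, together with (A3) and truncation of $v$.

For $\kappa\in\D'$, put
\[
\|\kappa\|_\K=\|\kappa\|_{\K(X)}
:=\sup\{\|\kappa*u\|_X:\ u\in\D,\ \|u\|_X\le1\}\in[0,\infty].
\]
Let $e_\xi(x):=e^{ix\xi}$ and $\|\phi\|_A:=(2\pi)^{-n}\|\widehat\phi\|_{L^1}$.
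The norm $\|\cdot\|_A$ is invariant under translations and dilations. For test
functions supported in a ball of fixed radius, it is bounded by a constant times
the $C^{2n}$ norm.

\begin{lemma}\label{le:basic}
Let $\kappa,\kappa_j\in\D'$.
\begin{enumerate}
\item[(a)] If $\kappa\in S'$, then $\|\widehat\kappa\|_{\M_X}=\|\kappa\|_\K$.
\item[(b)] If $\kappa_j\to\kappa$ in $\D'$, then
$\|\kappa\|_\K\le\liminf\|\kappa_j\|_\K$.
\item[(c)] If $\kappa_1,\kappa_2$ have compact supports and finite norms, then
$\|\kappa_1*\kappa_2\|_\K\le\|\kappa_1\|_\K\|\kappa_2\|_\K$.
\item[(d)] For $\xi\in\R^n$ and $\phi\in\D$, one has
$\|e_\xi\kappa\|_\K=\|\kappa\|_\K$ and
$\|\phi\kappa\|_\K\le\|\phi\|_A\|\kappa\|_\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the inequality ``$\le$'' needs a proof. Given $u\in S\cap X$, take
$u_j\in\D$ with $|u_j|\le|u|$ and $u_j\to u$ in $S$. Then
$\kappa*u_j\to\kappa*u$ pointwise, and Fatou's lemma applies.

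Part (b) is also a consequence of Fatou's lemma, and part (c) holds because
$\kappa_2*u\in\D$ for $u\in\D$.

(d) The first claim follows from $(e_\xi\kappa)*u=e_\xi(\kappa*(e_{-\xi}u))$. By
Fourier inversion,
\[
((\phi\kappa)*u)(x)=(2\pi)^{-n}\int\widehat\phi(\xi)\,((e_\xi\kappa)*u)(x)\,d\xi,
\quad u\in\D.
\]
The second factor of the integrand is polynomially bounded in $\xi$, locally
uniformly in $x$. Integrate against $v\in L_c^\infty$ and use Fubini's theorem
and \eqref{eq:norming}.
\end{proof}

\subsection{Kernels with compact support}
We call a distribution $\kappa$ \emph{normalized} if it has compact support and
$\widehat\kappa(0)=\langle\kappa,1\rangle=1$. A convolution of normalized
distributions is normalized.

\begin{lemma}\label{le:sets}
Let $\supp\kappa\subset\overline{B(z,r)}$ and $r'>r$. For every bounded
measurable set $E$ and every $\xi\in\R^n$,
\[
|\widehat\kappa(\xi)|\,\|\chi_{E+z}\|_X\le\|\kappa\|_\K\|\chi_{E+B(0,r')}\|_X.
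\]
In particular, $\widehat\kappa$ is bounded if $\|\kappa\|_\K<\infty$.
\end{lemma}

\begin{proof}
Take $\psi\in\D$ such that $0\le\psi\le\chi_{E+B(0,r')}$ and $\psi=1$ near
$\overline E+\overline{B(0,r)}$. Then
$\kappa*(e_\xi\psi)=\widehat\kappa(\xi)e_\xi$ on $E+z$, and the claim follows
from (A2).
\end{proof}

\begin{lemma}\label{le:reduction}
If \eqref{eq:main} fails, then there is a normalized $\kappa$ with
$\|\kappa\|_\K<1$.
\end{lemma}

\begin{proof}
Suppose there is none. If $\kappa$ has compact support and
$\widehat\kappa(\xi)\ne0$, then $e_{-\xi}\kappa/\widehat\kappa(\xi)$ is
normalized. Hence $\|\widehat\kappa\|_{L^\infty}\le\|\kappa\|_\K$ for all
compactly supported $\kappa$.

Choose $\phi\in\D$ with $\widehat\phi\ge0$ and $\phi(0)=1$, so that
$\|\phi\|_A=1$. For $a\in\M_X$, let $a_R:=F(\phi(\cdot/R)F^{-1}a)$.
Lemma~\ref{le:basic} gives $\|a_R\|_{L^\infty}\le\|a\|_{\M_X}$. Since $a_R\to a$
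in $S'$ as $R\to\infty$, we get
$|\langle a,\varphi\rangle|\le\|a\|_{\M_X}\|\varphi\|_{L^1}$ for all
$\varphi\in S$. This is \eqref{eq:main}.
\end{proof}

\subsection{A duality formula}

\begin{lemma}\label{le:duality}
For every ball $B$,
\[
\beta_X(B)=\max\big\{|\langle\kappa,1\rangle|:\
\supp\kappa\subset\overline B,\ \|\kappa\|_\K\le1\big\}.
\]
\end{lemma}

\begin{proof}
For $u\in\D$ and $v\in L_c^\infty$, let $h_{u,v}(y):=\int u(x-y)v(x)\,dx$. Then
$h_{u,v}\in\D$ and
\begin{equation}\label{eq:pairing}
\langle\kappa,h_{u,v}\rangle=\int(\kappa*u)v,\quad\kappa\in\D'.
\end{equation}
For $h\in\D$, let $p(h)$ be the infimum of $\sum\|u_j\|_X\|v_j\|_{X'}$ over all
finite representations $h=\sum h_{u_j,v_j}$.

We first check that $p$ is a finite continuous seminorm on $\D$. Take
$\psi\in C_0^\infty(\R)$ with $\psi(0)=1$. On the line, $\delta_0=g_0+g_1'$,
where $g_0=-\psi'\chi_{(0,\infty)}$ and $g_1=\psi\chi_{(0,\infty)}$. Taking tensor
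products, we get $\delta_0=\sum_{\alpha\in\{0,1\}^n}\partial^\alpha g_\alpha$ on
$\R^n$ with $g_\alpha\in L_c^\infty$. Therefore
$h=\sum_\alpha h_{u_\alpha,g_\alpha}$, where
$u_\alpha(x)=(\partial^\alpha h)(-x)$. By (A4) and (A5), $p(h)\le C\|h\|_{C^n}$
for all $h$ supported in a given compact set.

Let $\supp\kappa\subset\overline B$ and $\|\kappa\|_\K\le1$. If $h\in\D$ equals
$1$ on $B$, then $h-1$ vanishes with all its derivatives on $\overline B$. Hence
$\langle\kappa,1\rangle=\langle\kappa,h\rangle$ (see \cite[Theorem~2.3.3]{H90}),
and $|\langle\kappa,1\rangle|\le p(h)$ by \eqref{eq:pairing}. Thus
$|\langle\kappa,1\rangle|\le\beta_X(B)$.

Conversely, consider the seminorm
$p_B(h):=\inf\{p(g):g\in\D,\ g=h\mbox{ on }B\}$, and fix $h_0\in\D$ equal to $1$
near $\overline B$. The Hahn--Banach theorem gives a linear functional $\kappa$
on $\D$ with $|\langle\kappa,h\rangle|\le p_B(h)$ for all $h$ and
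$\langle\kappa,h_0\rangle=p_B(h_0)=\beta_X(B)$. As $p_B\le p$, this functional is
a distribution, and $\|\kappa\|_\K\le1$ by \eqref{eq:pairing} and
\eqref{eq:norming}. It annihilates the test functions vanishing on $B$. So
$\supp\kappa\subset\overline B$ and $\langle\kappa,1\rangle=\beta_X(B)$.
\end{proof}

\section{Concentration of kernels along a ray}\label{sec:ray}

\subsection{Shrinking the support has a polynomial cost}

\begin{lemma}\label{le:shrink}
There is a constant $C_n\ge1$ with the following property. If $\kappa$ is
normalized and supported in $\overline{B(z,R)}$, and $0<r\le R$, then there are a
point $z'$ and a normalized $\kappa'$ such that
\[
\supp\kappa'\subset\overline{B(z',r)},\quad|z'-z|\le R+r,\quad
\|\kappa'\|_\K\le C_n(R/r)^n\|\kappa\|_\K.
\]
\end{lemma}

\begin{proof}
Let $\Lambda:=n^{-1/2}\Z^n$. Fix $\theta\in\D$ supported in $B(0,1)$ with
$\sum_{k\in\Lambda}\tau_k\theta=1$, and put $\theta_k(x):=\theta((x-z)/r-k)$. Then
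$\theta_k\kappa=0$ unless $|k|\le R/r+1$, which leaves at most $C(R/r)^n$
indices, with $C$ depending only on $n$. The numbers
$\langle\theta_k\kappa,1\rangle$ add up to $1$, so one of them has modulus at
least $C^{-1}(r/R)^n$. For this $k$, take $z':=z+rk$ and
$\kappa':=\theta_k\kappa/\langle\theta_k\kappa,1\rangle$. It remains to apply
Lemma~\ref{le:basic}(d), noting that $\|\theta_k\|_A=\|\theta\|_A$.
\end{proof}

\subsection{Repeated squaring}

\begin{theorem}\label{th:ray}
Suppose \eqref{eq:main} fails, and let $\varepsilon>0$. Then there are $y\in\R^n$
with $|y|\ge3$ and normalized distributions $\lambda_N$ such that
\[
\supp\lambda_N\subset\overline{B(Ny,\varepsilon)},\quad
\|\lambda_N\|_\K\le3^{-n}2^{-N}\quad\mbox{for all}\quad N\in\N.
\]
\end{theorem}

\begin{proof}
Put $r_k:=2^{-k}\varepsilon/6$ and $M:=4^nC_n$. By Lemma~\ref{le:reduction},
there is a normalized $\kappa$ with $\|\kappa\|_\K<1$. Let
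$\supp\kappa\subset\overline{B(0,R)}$, where $R\ge r_0$. Applying
Lemma~\ref{le:shrink} to the $m$-th convolution power of $\kappa$, we obtain a
normalized $\kappa_0$ supported in some ball $\overline{B(z_0,r_0)}$ with
$\|\kappa_0\|_\K\le C_n(mR/r_0)^n\|\kappa\|_\K^m$. We choose $m$ so large that
$M\|\kappa_0\|_\K\le1/2$.

Suppose a normalized $\kappa_k$ supported in $\overline{B(z_k,r_k)}$ has been
found. Then $\kappa_k*\kappa_k$ is supported in $\overline{B(2z_k,2r_k)}$.
Lemma~\ref{le:shrink} yields a normalized $\kappa_{k+1}$ supported in
$\overline{B(z_{k+1},r_{k+1})}$ such that
\[
|z_{k+1}-2z_k|\le3r_k,\qquad
M\|\kappa_{k+1}\|_\K\le\big(M\|\kappa_k\|_\K\big)^2.
\]
The second inequality implies $\|\kappa_k\|_\K\le2^{-2^k}$ for all $k\ge0$. The
first one shows that $2^{-k}z_k$ converges to some $y$ and that
\[
|z_k-2^ky|\le2^k\sum_{j\ge k}\frac{3r_j}{2^{j+1}}=2r_k.
\]
Consequently, $\supp\kappa_k\subset\overline{B(2^ky,3r_k)}$.

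Write $N=2^{k_1}+\dots+2^{k_s}$ with distinct $k_i\ge0$, and let
$\lambda_N:=\kappa_{k_1}*\dots*\kappa_{k_s}$. This distribution is normalized and
$\|\lambda_N\|_\K\le2^{-N}$. It is supported in $\overline{B(Ny,\varepsilon)}$
because $\sum_k3r_k=\varepsilon$. Lemma~\ref{le:sets} gives
$\|\chi_{B(Ny,1)}\|_X\le2^{-N}\|\chi_{B(0,1+2\varepsilon)}\|_X$ for all $N$, so
$y\ne0$. Finally, replace $y$ and $\lambda_N$ by $ly$ and $\lambda_{lN}$ with a
sufficiently large $l\in\N$.
\end{proof}

\subsection{Concentrated kernels control translations}
Let $\varepsilon_n:=1/(4\sqrt n)$.

\begin{lemma}\label{le:envelope}
If $\lambda$ is normalized and supported in $\overline{B(z,\varepsilon_n)}$, then
$\Delta_X(z)\le3^n\|\lambda\|_\K$.
\end{lemma}

\begin{proof}
Let $s:=2\varepsilon_n$ and $Q_k:=sk+[0,s)^n$ for $k\in\Z^n$. Choose $\psi\in\D$
supported in $(-s,2s)^n$ such that $0\le\psi\le1$ and $\psi=1$ near
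$[-s/2,3s/2]^n$. Given $f\in\D$, put $c_k:=\sup_{Q_k}|f|$ and
\[
u_\alpha:=\sum_{k\in\alpha+3\Z^n}c_k\,\tau_{sk}\psi\in\D,
\quad\alpha\in\{0,1,2\}^n.
\]
The terms of each sum have disjoint supports. Every point of $\supp\tau_{sk}\psi$
is at distance at most $2s\sqrt n=1$ from every point of $Q_k$. Hence
$0\le u_\alpha\le Uf$.

If $k\in\alpha+3\Z^n$, then $u_\alpha=c_k$ near
$\overline{Q_k}+\overline{B(0,\varepsilon_n)}$, and so $\lambda*u_\alpha=c_k$ on
$Q_k+z$. It follows that $|\tau_zf|\le\sum_\alpha|\lambda*u_\alpha|$ everywhere.
Thus $\|\tau_zf\|_X\le3^n\|\lambda\|_\K\|Uf\|_X$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:main}}
Assume (a). Then (b) is obvious, (d) follows from Lemmas~\ref{le:duality}
and~\ref{le:basic}(a), and (e) follows from (d). A Cauchy sequence $\{a_j\}$ in
$\M_X$ converges in $L^\infty$ to some $a$. By Lemma~\ref{le:basic}(a) and (b),
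$\|a-a_j\|_{\M_X}\le\liminf_k\|a_k-a_j\|_{\M_X}$, which proves (c).

Now assume that (a) is false. We have to prove \eqref{eq:drift} and to disprove
(b), (c) and (e). Take $y$ and $\lambda_N$ from Theorem~\ref{th:ray} with
$\varepsilon=\varepsilon_n\le1/4$. The estimates \eqref{eq:drift} follow from
Lemma~\ref{le:envelope} and from Lemma~\ref{le:sets} with $\xi=0$, $E=B(x,r)$ and
$r'=1/2$. Lemma~\ref{le:duality} gives $\beta_X(B(Ny,1))\ge2^N$, so (e) is false.

Fix $\zeta\in\D$ supported in $B(0,2)$ and equal to $1$ on $B(0,1)$, and let
$\zeta_N:=\tau_{Ny}\zeta$. Since $|y|\ge3$, we have $\zeta_N\lambda_N=\lambda_N$
and $\zeta_N\lambda_{N'}=0$ for $N'\ne N$.

By Lemma~\ref{le:sets}, $1\le\|\widehat{\lambda_N}\|_{L^\infty}<\infty$. Put
\[
\sigma_N:=\lambda_N/\|\widehat{\lambda_N}\|_{L^\infty},\qquad
\kappa:=\sum_{N=1}^\infty N\sigma_N.
\]
The sum is locally finite, and $\|\kappa\|_\K\le\sum N2^{-N}<\infty$ by
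Lemma~\ref{le:basic}(b). For $\varphi\in S$,
\[
|\langle\sigma_N,\varphi\rangle|=|\langle\sigma_N,\zeta_N\varphi\rangle|
\le\|\zeta_N\varphi\|_A
\le CN^{-3}\max_{|\alpha|\le2n}\sup_x|x|^3|\partial^\alpha\varphi(x)|.
\]
Hence $\kappa\in S'$ and $\widehat\kappa\in\M_X$. If $\widehat\kappa$ were in
$L^\infty$, we would have
\[
N=\|F(\zeta_N\kappa)\|_{L^\infty}\le\|\zeta\|_A\|\widehat\kappa\|_{L^\infty}
\quad\mbox{for all}\quad N\in\N,
\]
which is impossible. So (b) is false.

Finally, let $s_J:=\sum_{N=1}^J(3/2)^N\lambda_N$, and let $s\in\D'$ be the sum of
the corresponding locally finite series. The sequence $\{\widehat{s_J}\}$ is
Cauchy in $\M_X$. Suppose it has a limit $a\in\M_X$. For every $u\in\D$, the
functions $s_J*u$ converge to $(F^{-1}a)*u$ in $X$, and hence in $L^1_{\rm loc}$.
On any ball they are eventually equal to $s*u$. Therefore $s=F^{-1}a$ is
tempered. But $\langle s,\zeta_N\rangle=(3/2)^N$, while every Schwartz seminorm
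of $\zeta_N$ grows at most polynomially in $N$. So (c) is false. \qed

\subsection{Proof of Corollary~\ref{co:sufficient}}
Suppose \eqref{eq:main} fails, and let $y$ be as in \eqref{eq:drift}. Write
$t\ge1$ as $t=N+s$ with $N\in\N$ and $0\le s<1$. Then
\[
W(ty)\le2^{-N}\|\chi_{B(sy,3/2)}\|_X\le C2^{-t},\qquad
W(-ty)\ge2^N\|\chi_{B(-sy,1/2)}\|_X\ge c\,2^t,
\]
where $C,c>0$ do not depend on $t$, by (A4) and (A5) respectively. This
contradicts both (i) and (ii).

Now let $\tau,y_j,R_j$ be as in \eqref{eq:wd}. For a fixed $N$ and all large $j$,
the ball $B(y_j-Ny,R_j+1/2)$ lies in $B(y_j,\tau R_j)$. Then \eqref{eq:drift}
gives $\|\chi_{B(y_j,R_j)}\|_X\le2^{-N}\|\chi_{B(y_j,\tau R_j)}\|_X$. As $N$ is
arbitrary, this contradicts (iii). \qed

\subsection{Proof of Theorem~\ref{th:geometric}}
The implications (a)$\Rightarrow$(f)$\Rightarrow$(g) are clear, and
(h)$\Rightarrow$(a) is part of Theorem~\ref{th:main}. We prove
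(g)$\Rightarrow$(h).

Let $0\ne a\in\M_X\cap L^q$. Choose $\phi\in\D$ such that
$\kappa:=\phi F^{-1}a\ne0$. Then $\|\kappa\|_\K<\infty$ and
$\widehat\kappa=(2\pi)^{-n}\widehat\phi*a\in L^q\cap L^\infty$. Let $g$ be the
$m$-th convolution power of $\kappa$, where $m\ge q$. It is a nonzero continuous
function with compact support, and both $\|g\|_A$ and $\|g\|_\K$ are finite.

The standard mollifications $\phi_j\in\D$ of $\overline g$ converge uniformly to
$\overline g$ and satisfy $\|\phi_j\|_A\le\|g\|_A$. By Lemma~\ref{le:basic}(b)
and (d), $\||g|^2\|_\K<\infty$. The function $|g|^2$ is nonnegative and is
positive on some ball. Hence a suitable multiple $h$ of one of its convolution
powers is continuous, has compact support, and satisfies
\[
h\ge\chi_{B(z,2)}\quad\mbox{for some }z\in\R^n,\qquad\|h\|_\K<\infty.
\]

Let $u\in\D$. The test functions $(|u|^2+j^{-2})^{1/2}-j^{-1}$ lie between $0$
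and $|u|$ and converge uniformly to $|u|$. By Fatou's lemma,
$\|h*|u|\|_X\le\|h\|_\K\|u\|_X$. The function $f:=\chi_{B(z,1)}*u$ belongs to
$\D$ and satisfies $Uf\le h*|u|$. Since $\chi_{B(z+y,1)}*u=\tau_yf$, we conclude
that
\[
\|\chi_{B(z+y,1)}\|_\K\le\Delta_X(y)\|h\|_\K\quad\mbox{for all}\quad y\in\R^n.
\]
If $X$ has a drift, the right-hand side can be made arbitrarily small, and (g)
fails. \qed

\subsection{Explicit criteria for weighted spaces}

\begin{corollary}\label{co:weights}
Let $X$ be one of the following spaces:
\begin{enumerate}
\item[(a)] $X=Y(\R^n,w)$, where $Y$ is a Banach function space with a
translation-invariant norm and $0<w(x)\le Cw(x')$ whenever $|x-x'|\le1$;
\item[(b)] $X=L^p(\R^n,w)$, where $1\le p\le\infty$, $1/p+1/p'=1$ and
\[
\sup_{x\in\R^n}\|w\|_{L^p(B(x,1))}\|1/w\|_{L^{p'}(B(x,1))}<\infty.
\]
\end{enumerate}
Then $X$ has an unbounded Fourier multiplier if and only if there is $y\in\R^n$
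such that
\begin{equation}\label{eq:halving}
W(x+y)\le\tfrac12W(x)\quad\mbox{for all}\quad x\in\R^n.
\end{equation}
Otherwise \eqref{eq:main} holds. In case {\rm(a)}, one can replace $W$ by $w$ in
this criterion.
\end{corollary}

\begin{proof}
In case (a), $W$ is comparable to $w$. In case (b), let
$V(x):=\|1/w\|_{L^{p'}(B(x,1))}$. For $|x-x'|\le1$, H\"older's inequality gives
$W(x)V(x')\ge|B(x,1)\cap B(x',1)|\ge c>0$. Together with the hypothesis, this
shows that $V$ is comparable to $1/W$ and that $W(x')\le CW(x)$. By covering a
ball of radius $2$ with unit balls, we get $\|\chi_{B(x,2)}\|_X\le CW(x)$ in both
cases, and $\|1/w\|_{L^{p'}(B(x,2))}\le C/W(x)$ in case (b).

If \eqref{eq:main} fails, then \eqref{eq:drift} gives $W(x+Ny)\le C2^{-N}W(x)$,
so \eqref{eq:halving} holds for a multiple of $y$.

Conversely, assume \eqref{eq:halving} and let $z:=Ny$. In case (a),
$w(x+z)\le C2^{-N}w(x)$, whence $\|\delta_z\|_\K\le C2^{-N}$. In case (b), let
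$u\in\D$. On $B(x+z,1)$, the modulus of $\chi_{B(z,1)}*u$ does not exceed
$\int_{B(x,2)}|u|$. Therefore
\[
\|w(\chi_{B(z,1)}*u)\|_{L^p(B(x+z,1))}
\le C\frac{W(x+z)}{W(x)}\|wu\|_{L^p(B(x,2))}
\le C2^{-N}\|wu\|_{L^p(B(x,2))}.
\]
Taking $L^p$ norms with respect to $x$, we obtain
$\|\chi_{B(z,1)}\|_\K\le C2^{-N}$. In both cases \eqref{eq:main} fails for large
$N$, and Theorem~\ref{th:main} provides an unbounded multiplier. The last
assertion follows by iterating \eqref{eq:halving}, since $W$ and $w$ are
comparable.
\end{proof}

For example, let $w(x)=e^{c_+x}$ for $x\ge0$ and $w(x)=e^{c_-x}$ for $x<0$. For
every translation-invariant $Y$, the space $Y(\R,w)$ satisfies \eqref{eq:main} if
and only if $c_+c_-\le0$. For $n=1$, $Y=L^p$ with $p<\infty$, and continuous $w$,
the boundedness of multipliers in case (a) is contained in
\cite[Theorem~1]{P13}.

\section{On optimality of the hypothesis in Theorem~\ref{th:geometric}}
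\label{sec:optimality}

In this section $n=1$, and $L^2(v)$ stands for $L^2(\R,v)$. We will use the
identity
\begin{equation}\label{eq:tilt}
\|\kappa\|_{\K(L^2(e^{-cx}v))}=\|e^{-cx}\kappa\|_{\K(L^2(v))},\quad c\in\R,
\end{equation}
which follows from $e^{-cx}(\kappa*u)=(e^{-cx}\kappa)*(e^{-cx}u)$.

\subsection{A space with a drift and only constant multipliers}

\begin{proof}[Proof of Theorem~\ref{th:examples}(i)]
Let $v:=1/k$ on $T_k:=(4^k,4^k+1/k)$, $k\in\N$, and $v:=1$ elsewhere. Put
$w_1:=e^{-x}v$ and $X:=L^2(w_1)$. For $f\in\D$ and $x\in T_k$, we have
$|f(x)|\le(Uf)(x-1)$ and $v(x-1)=1$. Hence
$\|e^{-x}f\|_{L^2}^2\le2\|Uf\|_X^2$. Since $v\le1$,
\[
\|\tau_yf\|_X\le e^{-y}\|e^{-x}f\|_{L^2}\le\sqrt2\,e^{-y}\|Uf\|_X,
\]
so $X$ has a drift.

The rest is a localization argument in the spirit of L\"ofstr\"om \cite{L83}. Let
$\|\kappa\|_{\K(X)}<\infty$ and $\kappa':=e^{-x}\kappa$. Take
$\varrho\in C_0^\infty(0,1)$ with $\int\varrho=1$, and put
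$\varrho_k(x):=k\varrho(kx)$. Then $\|\tau_{4^k}\varrho_k\|_{L^2(v)}=O(k^{-1/2})$.
If $\phi\in C_0^\infty(\R\setminus\{0\})$, then $v=1$ on $4^k+\supp\phi$ for large
$k$. By \eqref{eq:tilt} and the Cauchy--Schwarz inequality,
\[
\langle\kappa',\phi\rangle
=\lim_{k\to\infty}\int(\kappa'*\tau_{4^k}\varrho_k)\,\tau_{4^k}\phi=0.
\]
Thus $\supp\kappa\subset\{0\}$, and $\widehat\kappa$ is a polynomial. It is
bounded by Lemma~\ref{le:sets}, hence constant.
\end{proof}

\subsection{A kernel supported by a thin set}
We need a variant of Piatetski-Shapiro's set \cite{PS54}; see
\cite{Ko73,Ka73,LO11} for deeper constructions of this kind. The short
construction below uses the same device as the approximation of the OR function
of $d$ variables by polynomials of degree $O(\sqrt d)$ \cite{NS94}.

Split $\N=\{1,2,\dots\}$ into consecutive blocks $I_1,I_2,\dots$, where $I_j$ has
$j^3$ elements, and let
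\[
K:=\Big\{8+\sum_{l=1}^\infty n_l2^{-l}:\ n_l\in\Z,\
\sum_{l\in I_j}|n_l|\le j^2\mbox{ for all }j\Big\}.
\]
Since $\min I_j\ge j$ and $\sum j^22^{-j}=6$, this is a compact subset of
$[2,14]$. Let $K_N:=K+\dots+K$ ($N$ terms) and $d(t):=\dist(t,\Z)$. Note that
$K_N\subset[2N,14N]$.

\begin{lemma}\label{le:thin}
\begin{enumerate}
\item[(a)] There is a normalized $\kappa$ supported in $K$ such that
$|\widehat\kappa|\le1$ and $\widehat\kappa(\xi)\to0$ as $|\xi|\to\infty$.
\item[(b)] For every $N\in\N$ and every finite positive measure $\mu$ on $K_N$,
\[
\inf_{k\in\N}\int d(2^ky)\,d\mu(y)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The formula $P_m(\cos t)=\sin^2(mt/2)/(m^2\sin^2(t/2))$ defines a polynomial
$P_m$ of degree $m-1$. It satisfies $P_m(1)=1$ and
\[
0\le P_m(s)\le\min\Big\{1,\frac{2}{m^2(1-s)}\Big\},\quad-1\le s<1.
\]
The function
\[
p_j(\xi):=P_{j^2}\Big(j^{-3}\sum_{l\in I_j}\cos(2^{-l}\xi)\Big)
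\]
is the Fourier transform of a signed measure $\nu_j$ carried by the points
$\sum_{l\in I_j}n_l2^{-l}$ with $\sum|n_l|\le j^2$. The measures
$\delta_8*\nu_1*\dots*\nu_J$ are normalized and supported in $K$. Their Fourier
transforms converge pointwise and boundedly as $J\to\infty$, because
$0\le p_j\le1$. Hence these measures converge in $S'$ to a distribution $\kappa$
supported in $K$. As all supports lie in a fixed compact set,
$\widehat\kappa(\xi)=e^{-8i\xi}\prod_jp_j(\xi)$ for every $\xi$. In particular,
$\kappa$ is normalized.

For $|\xi|>\pi$, choose $l\in\N$ with $\pi/2<2^{-l}|\xi|\le\pi$, and let
$I_j$ be the block containing $l$. Then $\cos(2^{-l}\xi)\le0$, so the argument of
$P_{j^2}$ is at most $1-j^{-3}$. Thus $|\widehat\kappa(\xi)|\le p_j(\xi)\le2/j$,
and $j\to\infty$ as $|\xi|\to\infty$.

(b) Every $y\in K_N$ has the form $8N+\sum n_l2^{-l}$ with
$\sum_{l\in I_j}|n_l|\le Nj^2$ for all $j$. Hence
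$d(2^ky)\le\sum_{l>k}|n_l|2^{k-l}$. Let $L:=\max I_J\ge J^4/4$. If $l\in I_j$ and
$j>J$, then $l\ge L+j-J$. Therefore
\[
\sum_{k=1}^Ld(2^ky)\le\sum_{l\le L}|n_l|+\sum_{l>L}|n_l|2^{L+1-l}
\le N\sum_{j\le J}j^2+N\sum_{j>J}j^22^{J+1-j}\le CNJ^3.
\]
Divide by $L$, integrate with respect to $\mu$, and let $J\to\infty$.
\end{proof}

\subsection{A space with unbounded multipliers and no positive ones}

\begin{proof}[Proof of Theorem~\ref{th:examples}(ii)]
Let $\kappa$ be as in Lemma~\ref{le:thin}. Convolution with $\kappa$ is a
contraction on $L^2$.

\emph{Step 1: model weights.} If $f\in L^2$ vanishes outside a set of measure
$2/m$, then $|\widehat f|^2\le(2/m)\|f\|_{L^2}^2$. Splitting the integral in
Plancherel's formula at $|\xi|=\sqrt m$, we get
\begin{equation}\label{eq:small}
\|\kappa*f\|_{L^2}\le\omega_m\|f\|_{L^2},\quad
\omega_m^2:=\min\Big\{1,\ m^{-1/2}+\sup_{|\xi|>\sqrt m}|\widehat\kappa(\xi)|^2\Big\}.
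\end{equation}
Here $0<\omega_m\le1$ and $\omega_m\to0$ as $m\to\infty$. The set
$\Sigma:=\{0\}\cup\bigcup_NK_N$ is closed. For $k\in\N$ and integers $m\ge4$,
consider the open sets
\[
E_{k,m}:=\{x\in(0,1):d(2^kx)<1/m\},\qquad G_m:=\Sigma+(-1/m,1/m).
\]
We have $|E_{k,m}|=2/m$ and $G_m+K\subset G_m$. A \emph{model weight} is a
function of one of two types: it equals $\omega_m$ on $E_{k,m}$ and $1$
elsewhere, or it equals $1/m$ on $G_m$ and $1$ elsewhere.

Every model weight $v$ satisfies
\begin{equation}\label{eq:model}
\|v(\kappa*f)\|_{L^2}\le2\|vf\|_{L^2},\quad f\in L^2.
\end{equation}
Indeed, write $f=f_1+f_2$, where $f_1$ is the part of $f$ on $E_{k,m}$ or $G_m$,
respectively. Then $\|v(\kappa*f_2)\|_{L^2}\le\|f_2\|_{L^2}=\|vf_2\|_{L^2}$. The
inequality $\|v(\kappa*f_1)\|_{L^2}\le\|vf_1\|_{L^2}$ follows from
\eqref{eq:small} for the first type. For the second type, it holds because
$\kappa*f_1=0$ a.e. outside $G_m$, as one sees by approximating $f_1$ in $L^2$
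with functions from $C_0^\infty(G_m)$.

\emph{Step 2: gluing.} Let $v_0,v_1,\dots$ be a sequence in which every model
weight occurs infinitely often. Put $J_0:=(-\infty,14)$ and $x_0:=0$. For
$i\ge1$, let $J_i:=[14i^2,14(i+1)^2)$, and let $x_i$ be the midpoint of $J_i$.
Define
\[
c_0:=1,\qquad c_{i+1}:=c_i\inf v_i,\qquad
w_0:=c_i\,\tau_{x_i}v_i\ \mbox{ on }J_i.
\]
Both $w_0$ and $1/w_0$ are locally bounded, and $w_0\le c_i\tau_{x_i}v_i$ on
$J_i\cup J_{i+1}$. For $u\in\D$, the function $\kappa*(u\chi_{J_i})$ vanishes
a.e. outside $J_i\cup J_{i+1}$. Each point lies in at most two of these unions,
so \eqref{eq:model} yields
\[
\|w_0(\kappa*u)\|_{L^2}^2\le2\sum_i\|w_0(\kappa*(u\chi_{J_i}))\|_{L^2}^2
\le8\|w_0u\|_{L^2}^2.
\]

\emph{Step 3: positive kernels.} Let $\mu$ be a locally finite positive measure
with $C:=\|\mu\|_{\K(L^2(w_0))}<\infty$. Fix a model weight $v$ and $u\in\D$. If
$v_i=v$ and $i$ is large, then testing on $\tau_{x_i}u$ gives
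$\|v(\mu*u)\|_{L^2(J_i-x_i)}\le C\|vu\|_{L^2}$. The intervals $J_i-x_i$ exhaust
$\R$. Letting $i\to\infty$ and then using monotone approximation, we obtain
\begin{equation}\label{eq:positive}
\|v(\mu*\chi_E)\|_{L^2}\le C\|v\chi_E\|_{L^2}
\end{equation}
for every model weight $v$ and every bounded open set $E$.

Suppose $\dist(y_0,\Sigma)>3r>0$. Let $1/m<r$, $E:=(-1/m,1/m)$ and
$H:=B(y_0,2r)$. Then $E\subset G_m$ and $H\cap G_m=\emptyset$. By
\eqref{eq:positive} for the weight of the second type,
\[
|E|\,\mu(B(y_0,r))\le\int_H\mu*\chi_E\le|H|^{1/2}\,Cm^{-1}|E|^{1/2}.
\]
Letting $m\to\infty$, we get $\mu(B(y_0,r))=0$. Thus $\supp\mu\subset\Sigma$.

Now fix $N\in\N$ and $m\ge4$. By Lemma~\ref{le:thin}(b) and Chebyshev's
inequality, there is $k$ such that the set of $y\in K_N$ with $d(2^ky)\le1/m$ has
$\mu$-measure at least $\mu(K_N)/2$. Let $E:=E_{k,m}$. For every such $y$,
\[
E+y\subset H:=\{x\in[2N,14N+1]:d(2^kx)<2/m\}.
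\]
Moreover, $|H|=2(12N+1)|E|$ and $H\cap E=\emptyset$. By \eqref{eq:positive} for
the weight of the first type,
\[
\tfrac12\mu(K_N)|E|\le\int_H\mu*\chi_E\le|H|^{1/2}\,C\omega_m|E|^{1/2}
=C\omega_m\sqrt{2(12N+1)}\,|E|.
\]
Letting $m\to\infty$, we get $\mu(K_N)=0$. Hence $\mu$ is a multiple of
$\delta_0$.

\emph{Step 4: an exponential factor.} Put $w_2:=e^{-cx}w_0$. By \eqref{eq:tilt}
and Step~3, for any $c$, the only positive measures acting boundedly on
$L^2(w_2)$ are the multiples of $\delta_0$. Take $\zeta\in C_0^\infty(1,15)$
equal to $1$ near $[2,14]$. By \eqref{eq:tilt}, Lemma~\ref{le:basic}(d) and
Step~2,
\[
\|\kappa\|_{\K(L^2(w_2))}\le\sqrt8\,\|e^{-cx}\zeta\|_A\to0
\quad\mbox{as}\quad c\to+\infty.
\]
Fix $c$ for which this norm is less than $1=\widehat\kappa(0)$. Then
$\widehat\kappa$ is a continuous multiplier on $L^2(w_2)$ that vanishes at
infinity and violates \eqref{eq:main}. By Theorem~\ref{th:main}, $L^2(w_2)$ has
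unbounded multipliers.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The norms of the translations cannot replace the quantities $\Delta_X(y)$, even
if all translations are bounded. So the description in \cite{P13} does not carry
over from weighted Lebesgue spaces to general Banach function spaces. To see
this, consider an intersection of the type used in \cite{GVW81}:
\[
\|f\|_X:=\|e^{-x}f\|_{L^1(\R)}+\|e^{-|x|}f\|_{L^2(\R)}.
\]
The operator $\tau_y$ has norm $e^{|y|}\ge1$ on $X$; the lower bound is obtained
from narrow bumps at the point $-y$. On the other hand, $e^{-|x|}\le e^{-x}$, and
Young's inequality gives
$\|\chi_{B(y,1)}*u\|_X\le Ce^{-y}\|e^{-x}u\|_{L^1}$. Hence \eqref{eq:main} fails,
and $X$ has unbounded multipliers.

Finally, suppose that (A4) is required for all sets of finite measure, as in
\cite{BS88} and in the arXiv text of \cite{KS19}. Then $W$ is bounded. Indeed, if
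$W(x_k)\ge4^k$ for all $k\in\N$, split $B(x_k,1)$ into $2^k$ sets of equal
measure. One of them, $E_k$, satisfies $\|\chi_{E_k}\|_X\ge2^k$, so
$\bigcup_kE_k$ has finite measure while its characteristic function has infinite
norm. Boundedness of $W$ implies \eqref{eq:main} by
Corollary~\ref{co:sufficient}(i). It also implies the weak doubling property,
because $\|\chi_{B(0,R)}\|_X=O(R^n)$ as $R\to\infty$. The problems treated here,
including \cite[Question~7.12]{KS19}, are therefore of interest precisely in the
class defined by bounded sets, to which the weighted examples of \cite{KS19}
belong.

\begin{thebibliography}{99}

\bibitem{BS88}
C.~Bennett and R.~Sharpley, \emph{Interpolation of operators}, Academic Press,
Boston, 1988.

\bibitem{BG98}
E.~Berkson and T.~A.~Gillespie, Multipliers for weighted $L^p$-spaces,
transference, and the $q$-variation of functions, \emph{Bull. Sci. Math.} 122
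(1998), 427--454.

\bibitem{F65}
A.~Fig\`a-Talamanca, Translation invariant operators in $L^p$,
\emph{Duke Math. J.} 32 (1965), 495--501.

\bibitem{GVW81}
G.~Greiner, J.~Voigt and M.~Wolff, On the spectral bound of the generator of
semigroups of positive operators, \emph{J. Operator Theory} 5 (1981), 245--256.

\bibitem{H73}
C.~Herz, Harmonic synthesis for subgroups, \emph{Ann. Inst. Fourier} 23 (1973),
no.~3, 91--123.

\bibitem{H90}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I},
2nd ed., Springer, Berlin, 1990.

\bibitem{KS19}
A.~Karlovich and E.~Shargorodsky, When does the norm of a Fourier multiplier
dominate its $L^\infty$ norm?, \emph{Proc. Lond. Math. Soc.} 118 (2019),
901--941. Statements are numbered as in arXiv:1712.07609.

\bibitem{KS22}
A.~Karlovich and E.~Shargorodsky, A lower estimate for weak-type Fourier
multipliers, \emph{Complex Var. Elliptic Equ.} 67 (2022).

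\bibitem{Ka73}
R.~Kaufman, $M$-sets and distributions, \emph{Ast\'erisque} 5 (1973), 225--230.

\bibitem{K59}
H.~Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7
(1959), 146--156.

\bibitem{Ko73}
T.~W.~K\"orner, A pseudofunction on a Helson set. I, \emph{Ast\'erisque} 5
(1973), 3--224.

\bibitem{L68}
H.~Leptin, Sur l'alg\`ebre de Fourier d'un groupe localement compact,
\emph{C. R. Acad. Sci. Paris S\'er. A} 266 (1968), 1180--1182.

\bibitem{LO11}
N.~Lev and A.~Olevskii, Wiener's `closure of translates' problem and
Piatetski-Shapiro's uniqueness phenomenon, \emph{Ann. of Math.} 174 (2011),
519--541.

\bibitem{L83}
J.~L\"ofstr\"om, A non-existence theorem for translation invariant operators on
weighted $L_p$-spaces, \emph{Math. Scand.} 53 (1983), 88--96.

\bibitem{NS94}
N.~Nisan and M.~Szegedy, On the degree of Boolean functions as real polynomials,
\emph{Comput. Complexity} 4 (1994), 301--313.

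\bibitem{P07}
V.~Petkova, Multipliers on Banach spaces of functions on a locally compact
abelian group, \emph{J. Lond. Math. Soc.} 75 (2007), 369--390.

\bibitem{P13}
V.~Petkova, Multipliers and Wiener--Hopf operators on weighted $L^p$ spaces,
\emph{Cent. Eur. J. Math.} 11 (2013), 561--573. Statements are numbered as in
arXiv:1112.4985.

\bibitem{PS54}
I.~I.~Piatetski-Shapiro, Supplement to the work ``On the problem of uniqueness of
expansion of a function in a trigonometric series'' (in Russian),
\emph{Moskov. Gos. Univ. Uch. Zap. Mat.} 165 (1954), no.~7, 79--97.

\end{thebibliography}

\end{document}
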